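\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\ZZ{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\R{{\mathcal R}}
\def\p{\partial}
\def\En{E_{\mathrm{norm}}}
\def\Waf{W_{\mathrm{af}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Frobenius structures and affine Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every elliptic root system of codimension one, we identify the flat coordinates of the Frobenius structure with affine Jacobi polynomials, which are one-parameter deformations of the characters of an affine Lie algebra. The parameter is minus the degree of the coordinate. We also give closed formulas for the metric and the potential.
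\end{abstract}
\maketitle

\section{Introduction}

Saito introduced the elliptic root systems in \cite{S1}. For those of codimension one, the ring of invariants of the Weyl group carries a Frobenius structure \cite{S2,Sa10}. Its flat coordinates are distinguished theta functions, and the problem is to say which ones they are. Calculations with Jacobi forms have answered this for the types $G_2^{(1,1)}$ \cite{Sa92,Be}, $E_6^{(1,1)}$ \cite{Sa93} and $D_4^{(1,1)}$ \cite{Sa19}.

The main theorem of Satake \cite{Sa19} expresses the flat coordinates and the potential for $D_4^{(1,1)}$ by affine characters. In particular, four of the coordinates are $\eta^{-2}$ times the normalized characters of level one. That paper leaves open why characters appear. Later, for all systems of codimension one, Satake \cite{Sa20} characterized the flat coordinates by the vanishing of certain Taylor coefficients along a locus fixed by the semisimple part of a Coxeter transformation. This characterization involves neither characters nor Fourier expansions.

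In this paper we extend the description by characters to all elliptic root systems of codimension one, including $E_7^{(1,1)}$, $E_8^{(1,1)}$, $F_4^{(1,1)}$ and the twisted types. The character of highest weight $\lambda$ is, up to a function of $\tau$, the member $k=1$ of the family $P^{(k)}_\lambda$ of affine Jacobi polynomials of Etingof--Kirillov \cite{EK}. We show that there is a flat generator system in which each coordinate of degree $\nu>0$ is a single polynomial $P^{(-\nu)}_\lambda$, and that the potential is an explicit expression in polynomials of the same kind. For the simply laced types in level one the deformation changes only a power of $\eta$, which explains the formula of \cite{Sa19}.

Several earlier ideas enter the proof. We use the twisted periods of Dubrovin \cite{D2}. For finite Coxeter groups, Feigin--Silantyev \cite{FS} used them to show that the flat invariants are annihilated by rational Calogero--Moser operators; Lemma \ref{lem:T} is modelled on \cite{D2,FS}. The shape of the auxiliary formula in Proposition \ref{prop:star} is that of the elliptic solutions of the WDVV equations in \cite{RS,St}. Lemma \ref{lem:poles} is the affine analogue of a known fact on finite root systems (cf.\ \cite{Op}), and we prove it with the quasi-invariants of Chalykh--Veselov \cite{CV}.

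The paper is organized as follows. Sections 2 and 3 recall the invariants, the affine Jacobi polynomials and the Frobenius structure. Section 4 states the main theorem (Theorem \ref{thm:main}) and its translation into ordinary characters (Theorem \ref{thm:char}).

In Section 5 we deduce the main theorem from two facts. The first, proved in Section 6, is that certain one-parameter families of Harish-Chandra series are twisted periods. The second, proved in Section 7, is that these series are regular where they meet the affine Jacobi polynomials. This needs an argument because the defining recursion may divide by zero when $k$ is negative. In Section 8 we prove Theorem \ref{thm:char}, using an estimate given in Appendix A.

\section{$W$-invariants and affine Jacobi polynomials}

\subsection{Elliptic root systems and their invariants}
Let $\mathfrak g$ be an affine Lie algebra, twisted or not, with simple roots $\alpha_0,\dots,\alpha_l$. We follow the conventions of \cite{Kac}. Let $V$ be the dual of the Cartan subalgebra, with the normalized invariant form $(\ ,\ )$. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$, so that $\delta=\sum a_i\alpha_i=\sum a_i^\vee\alpha_i^\vee$. The level of $\lambda\in V$ is $(\lambda,\delta)$. We write $\Delta_+$ for the set of positive \emph{real} roots, $s_\alpha$ for the reflections, and $\Waf$ for the group generated by $s_i=s_{\alpha_i}$. Put $Q=\sum\ZZ\alpha_i$, $Q_+=\sum\ZZ_{\ge0}\alpha_i$ and $h=\sum a_i^\vee$.

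The set $R=\pm\Delta_++\ZZ a$ is an elliptic root system with marking $a$. For $\mathfrak g$ of type $X_l^{(1)}$ it has type $X_l^{(1,1)}$. Identifying $V^*$ with $V$, its domain and its Weyl group are
\[
Y=\{x\in V^*\mid \mathrm{Re}\,\delta(x)>0\},\qquad
W=\Waf\ltimes 2\pi\sqrt{-1}\sum\ZZ\alpha_i^\vee .
\]
The mirrors of $W$ are given by $e^\alpha=1$ $(\alpha\in\Delta_+)$.

\begin{rmk}
This covers all the marked systems considered in \cite{S2,Sa10}. By \cite[\S6]{S1}, such a system consists of the vectors $\alpha+jk(\alpha)a$ $(j\in\ZZ)$, where $\alpha$ runs over a reduced affine root system and $k(\alpha)\in\ZZ_{>0}$. Stability under reflections makes $k(\beta)$ divide $(\beta,\alpha^\vee)k(\alpha)$. So the vectors $\alpha/k(\alpha)$ again form an affine root system, and it gives the same $Y$ and $W$.
\end{rmk}

Put $q=e^{-\delta}=e^{2\pi\sqrt{-1}\tau}$. Let $F(\HH)$ be the ring of holomorphic functions of $\tau\in\HH$, and write $u'=q\,du/dq$. For $x\in V$, let $\p_x$ be the constant vector field with $\p_xe^\lambda=(x,\lambda)e^\lambda$. Let $\Box$ be the Laplacian, $\Box e^\lambda=(\lambda,\lambda)e^\lambda$. We regard $1$-forms on $Y$ as $V$-valued functions, so that $(df,x)=\p_xf$. In agreement with \cite{Sa19}, put
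\[
E=\p_\delta,\qquad I^*(\omega,\omega')=-(\omega,\omega').
\]
Let $S^W_n$ be the space of $W$-invariant holomorphic functions on $Y$ of level $n$, that is, with $Ef=nf$. Put $S^W=\bigoplus_{n\ge0}S^W_n$.

\begin{thm}[see \cite{S2}]\label{thm:chev}
$S^W$ is a polynomial algebra over $F(\HH)$ with generators of levels $a_0^\vee,\dots,a_l^\vee$. The Jacobian of $\tau$ and these generators vanishes exactly on the mirrors, and to the first order.
\end{thm}

\subsection{The diagrams of codimension one}\label{sec:diag}
From now on $R$ has \emph{codimension one}: the maximum $m$ of the $a_i^\vee$ is attained at only one vertex $c$. Removing $c$ from the Dynkin diagram leaves chains of types $A_{p_r-1}$, which we call the legs. The roots of the $r$-th leg have a common norm $2\kappa_r$, and we put $(\alpha_c,\alpha_c)=2\kappa_c$. The complete list is as follows.
\[
\begin{array}{c|c|c|c||c|c|c|c}
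\mathfrak g&(p_r)&(\kappa_r)&\kappa_c&\mathfrak g&(p_r)&(\kappa_r)&\kappa_c\\ \hline
D_4^{(1)}&2,2,2,2&1,1,1,1&1&G_2^{(1)}&2,2&1,1/3&1\\
E_6^{(1)}&3,3,3&1,1,1&1&A_2^{(2)}&2&1/2&2\\
E_7^{(1)}&4,4,2&1,1,1&1&D_3^{(2)}&2,2&1,1&2\\
E_8^{(1)}&6,3,2&1,1,1&1&D_4^{(3)}&3&1&3\\
B_3^{(1)}&2,2,2&1,1,1/2&1&E_6^{(2)}&4,2&1,2&2\\
F_4^{(1)}&3,3&1,1/2&1&&&&
\end{array}
\]
In every case $(\alpha_j,\alpha_c^\vee)=-1$ for the neighbours $j$ of $c$. Moreover $c$ has either at least three neighbours or a neighbour which is shorter than $\alpha_c$.

Number the simple roots of the $r$-th leg $\alpha_{r,1},\dots,\alpha_{r,p_r-1}$, the last being adjacent to $c$. Let $V_0$ be the span of all the legs. Write $\alpha_{r,i}=\epsilon_{r,i}-\epsilon_{r,i+1}$ with $\epsilon_{r,i}\in V_0$ and $\sum_{i=1}^{p_r}\epsilon_{r,i}=0$. The fundamental weights are a priori defined modulo $\CC\delta$. We normalize them by
\[
(\Lambda_c,\Lambda_c)=0,\qquad
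\Lambda_{r,i}=\frac{i}{p_r}\Lambda_c+\epsilon_{r,1}+\dots+\epsilon_{r,i}.
\]
Thus $\Lambda_{r,i}$ has level $im/p_r$, and $h=m(1+l/2)$. The sum of the fundamental weights is $\rho=\frac hm\Lambda_c+\rho_0$, where $\rho_0\in V_0$ is the Weyl vector of the legs. Put $\En=E/m$. The \emph{degree} of a function of level $n$ is $n/m$.

\subsection{The affine Jacobi polynomials}
Put
\[
L_k=\Box+2k\p_\rho+2k\sum_{\alpha\in\Delta_+}\frac1{e^\alpha-1}\p_\alpha .
\]
This operator commutes with $W$. The \emph{Harish-Chandra series}
\[
\Phi(\lambda,k)=\sum_{\beta\in Q_+}\Gamma_\beta\,e^{\lambda-\beta},\qquad \Gamma_0=1,
\]
is its formal eigenfunction with eigenvalue $(\lambda,\lambda+2k\rho)$. The coefficients are the rational functions of $(\lambda,k)$ determined by
\begin{equation}\label{eq:rec}
\begin{gathered}
D_\beta\Gamma_\beta=2k\sum_{\alpha\in\Delta_+}\sum_{j\ge1}(\lambda-\beta+j\alpha,\alpha)\,\Gamma_{\beta-j\alpha},\\
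D_\beta=2(\lambda+k\rho,\beta)-(\beta,\beta).
\end{gathered}
\end{equation}

\begin{defn}
For a dominant integral weight $\lambda$ of positive level, the \emph{affine Jacobi polynomial} is $P_\lambda^{(k)}=\Phi(\lambda,k)$. Its coefficients are well-defined rational functions of $k$, since $(\rho,\beta)>0$ for $\beta\ne0$.
\end{defn}

The operator $L_k$ acts triangularly on the orbit sums $O_\mu=\sum_{\mu'\in\Waf\mu}e^{\mu'}$ (cf.\ \cite[Theorem 6.2]{EK}). Hence $P^{(k)}_\lambda$ is $W$-invariant. The definition in \cite{EK} includes the imaginary roots in $L_k$, which only multiplies $P_\lambda^{(k)}$ by a power series in $q$. We have $P_\lambda^{(0)}=O_\lambda$, and $P^{(1)}_\lambda$ is the irreducible character up to such a factor (see Section 8).

\subsection{Initial terms}
Put $y=q^{1/a_c}$, and note that $\alpha_c\in\delta/a_c+V_0$. Let $S_\infty$ be the subalgebra of $S^W$ of functions with an expansion $f=\sum_{s\ge0}y^sf_s$, where each $f_s$ is a finite linear combination of $e^\mu$ with $\mu\in\CC\Lambda_c\oplus V_0$. We call $\bar f=f_0$ the \emph{initial term}, and use the same notation for formal series. If $f,g\in S_\infty$, then $(df,dg)$ lies in $S_\infty$ and has initial term $(d\bar f,d\bar g)$.

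Put $X_{r,i}=e^{\Lambda_c/p_r+\epsilon_{r,i}}$ and
\[
G_r(u)=\prod_{i=1}^{p_r}(1+uX_{r,i})=1+\sum_{j=1}^{p_r-1}\sigma_{r,j}u^j+\sigma_cu^{p_r}.
\]
The functions $\sigma_{r,j}$ and $\sigma_c=e^{\Lambda_c}$ are algebraically independent. For $\beta\in V_0$, \eqref{eq:rec} is the recursion for Jack polynomials. The generating function of the one-row Jack polynomials \cite[Ch.~VI, \S10]{Mac} gives
\begin{equation}\label{eq:jack}
\binom{-k}{N}\overline{P^{(k)}_{N\Lambda_{r,1}}}=[u^N]\,G_r(u)^{-k},\qquad
\overline{P^{(k)}_{n\Lambda_c}}=\sigma_c^n,
\end{equation}
where $[u^N]$ takes the coefficient of $u^N$.

\section{Frobenius structure}

\begin{thm}[\cite{S2,Sa10}]\label{thm:frob}
There is a Frobenius structure $(\circ,e,J)$ on $S^W$ with Euler field $\En$ and intersection form $I^*$. It is unique up to replacing $(\circ,e,J)$ by $(b^{-1}\circ,be,b^{-1}J)$ with $b\in\CC^*$.
\end{thm}

Let $\nabla$ be the Levi-Civita connection of $J$. We call a function $f$ \emph{flat} if $\nabla df=0$. The function $t_{-1}=2\pi\sqrt{-1}\tau/m=-\delta/m$ is flat. A \emph{flat generator system} is a basis $v_{-1}=t_{-1},v_0,\dots,v_l$ of the flat functions modulo constants, consisting of homogeneous elements of $S^W$. Such a system exists. Its degrees $d_i$ are $0$ and the $a_i^\vee/m$, and $S^W=F(\HH)[v_0,\dots,v_l]$ \cite[\S4.1]{Sa10}. The unit $e$ is a constant multiple of the coordinate vector field belonging to the generator of degree $1$.

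A \emph{potential} is an element $\F\in S^W$ of degree $2$ with $X_1X_2X_3\F=J(X_1\circ X_2,X_3)$ for flat vector fields $X_i$. One may add to it any multiple of the square of the generator of degree $1$.

We use $J$ to transport $\circ$ to $1$-forms, and to multiply $1$-forms by vector fields. The dual metric satisfies
\begin{equation}\label{eq:J}
J^*(dv_i,dv_j)=e\,I^*(dv_i,dv_j),
\end{equation}
and this constant vanishes unless $d_i+d_j=1$. Since $I^*(dt_{-1})=\En$, we get $J^*(dt_{-1})=e$. Define the endomorphism $\R$ by $\R\,dv_i=d_i\,dv_i$. By \cite[Lemma 3.4]{D1}, the Levi-Civita connection $\nabla^I$ of $I^*$ satisfies
\begin{equation}\label{eq:LC}
\nabla^I_{I^*(\omega)}\omega'=\nabla_{I^*(\omega)}\omega'+\omega\circ\R\omega',
\qquad I^*(\omega)=\En\circ J^*(\omega).
\end{equation}
On $Y$ the connection $\nabla^I$ is the trivial one, and $I^*(x)=-\p_x$ for $x\in V$. To absorb the sign, put $\omega\star\omega'=-\omega\circ\omega'$. This is a commutative associative product on $V$ which depends holomorphically on a point of $Y$ off the mirrors. The form $(x\star x',x'')$ is symmetric, and
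\begin{equation}\label{eq:hess}
\delta\star x=mx,\qquad \p_x\,dv_i=d_i\;x\star dv_i\qquad(x\in V).
\end{equation}

\section{Main theorem}

\begin{thm}\label{thm:main}
For every elliptic root system of codimension one, the following holds.
\begin{enumerate}
\item[(i)] Let $N,n\ge1$ with $p_r\nmid N$. Then $P^{(k)}_{N\Lambda_{r,1}}$ has no pole at $k=-N/p_r$, and $P^{(k)}_{n\Lambda_c}$ has no pole at $k=-n$. The series
\[
t_{r,N}=\frac{p_r}{N}\binom{N/p_r}{N}P^{(-N/p_r)}_{N\Lambda_{r,1}},\qquad
t_{c,n}=\frac1nP^{(-n)}_{n\Lambda_c}
\]
converge to elements of $S^W$, of degrees $N/p_r$ and $n$.
\item[(ii)] The functions $t_{-1}$, $t_{r,j}$ $(1\le j<p_r)$ and $t_c:=t_{c,1}$ form a flat generator system. Normalize the Frobenius structure by $e=\p/\p t_c$. Then, up to symmetry, the non-zero entries of the dual metric are
\[
J^*(dt_{-1},dt_c)=1,\qquad J^*(dt_{r,j},dt_{r,p_r-j})=p_r\kappa_r .
\]
\item[(iii)] A potential is
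\[
\F=\frac12t_{-1}t_c^2+\sum_r\sum_{j=1}^{p_r-1}\frac{t_{r,p_r-j}}{p_r\kappa_r}
\left(\frac14\,t_c\,t_{r,j}+\frac{p_r-j}{2j}\,t_{r,p_r+j}\right).
\]
It satisfies $\p\F/\p t_{r,p_r-j}=t_{r,p_r+j}/(j\kappa_r)$ and $\p\F/\p t_{-1}=t_{c,2}$.
\item[(iv)] The $l+1$ formal series
\[
\sum_{n\ge0}\frac{z^n}{(j/p_r)_n}\,t_{r,j+np_r}\quad(1\le j<p_r),\qquad
\sum_{n\ge0}\frac{z^n}{n!}\,t_{c,n+1}
\]
are deformed flat coordinates: they satisfy $\nabla_Xdf=zX\circ df$ for all $X$. Here $(b)_n=b(b+1)\cdots(b+n-1)$.
\end{enumerate}
\end{thm}

We next express the flat generators by ordinary characters. Fix a level $n>0$ and let $\mu$ run over the dominant integral weights of level $n$ modulo $\CC\delta$. The normalized characters $\chi_\mu$ and the functions $\Theta_\mu=q^{(\mu,\mu)/2n}O_\mu$ form two $F(\HH)$-bases of $S^W_n$. As column vectors they are related by $\chi=C\Theta$, where $C$ is the matrix of string functions \cite{KP}. Put
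\[
\phi=q^{(\rho,\rho)/2h}\prod_{j\ge1}(1-q^j)^{\operatorname{mult}j\delta}.
\]
For the untwisted types the table gives $12(\rho,\rho)=\sum_r\kappa_rp_r(p_r^2-1)=lh$. So in these cases $\phi=\eta^l$, where $\eta$ is the Dedekind function.

\begin{thm}\label{thm:char}
Let $\lambda$ be $\Lambda_c$ or $j\Lambda_{r,1}$ with $1\le j<p_r$. Let $n$ be its level and put $\nu=n/m$.
\begin{enumerate}
\item[(i)] We have $P_\lambda^{(-\nu)}=\phi^{2\nu/l}\sum_\mu u_\mu\chi_\mu$, where the row vector $u$ satisfies
\begin{equation}\label{eq:ode}
u'=\frac{2(1+\nu)}{l}\,u\,C'C^{-1}.
\end{equation}
It is the only solution for which $\phi^{2\nu/l}\sum u_\mu\chi_\mu$ has the form $\sum_{\beta\in Q_+}c_\beta e^{\lambda-\beta}$ with $c_0=1$.
\item[(ii)] For $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$, the flat generators of level one are $t_{r,1}=\eta^{-2}\chi_{\Lambda_{r,1}}$, where $p_r=m$.
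\end{enumerate}
\end{thm}

\begin{rmk}
For $D_4^{(1,1)}$ the $t_{r,1}$ are therefore the functions $b_0,\dots,b_3$ of \cite[Theorem 4.1]{Sa19}. The function $b_4$ given there has initial term $\sigma_c$, so it equals $t_c$. The metrics agree. Since $\bar t_{r,3}=\frac12\sigma_c\sigma_{r,1}-\frac1{24}\sigma_{r,1}^3$, the coefficient of $t_{r,1}^4$ in $\F$ is $-\frac1{96}$ at $q=0$, as in \cite{Sa19}.
\end{rmk}

\begin{rmk}
Beyond level one the deformation cannot be avoided. For $E_6^{(1,1)}$ we have $\bar t_{r,2}=\sigma_{r,2}-\frac16\sigma_{r,1}^2$. The characters of level two begin with $\sigma_{r,2}$, $\sigma_{r,1}^2-\sigma_{r,2}$ or $\sigma_{r,1}\sigma_{r',1}$. So no non-zero flat function of level two is a single character times a function of $\tau$.
\end{rmk}

\section{Proof of main theorem}

\subsection{Invariant twisted periods}
Let $\T_\nu$ be the space of $f\in S^W$ of degree $\nu$ such that
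\begin{equation}\label{eq:tw}
\p_x\,df=\nu\;x\star df\qquad(x\in V).
\end{equation}

\begin{lem}\label{lem:T}
An element $f\in S^W$ of degree $\nu$ lies in $\T_\nu$ if and only if $\nabla_Xdf=X\circ d(ef)$ for all $X$. Consequently:
\begin{enumerate}
\item[(a)] $e\T_\nu\subset\T_{\nu-1}$;
\item[(b)] if $f\in\T_\nu$ and $ef$ is constant, then $f$ is flat;
\item[(c)] $\p\F/\p v_i\in\T_{2-d_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Homogeneity gives $(\nu-\R)df=\nabla_{\En}df$. By \eqref{eq:LC}, the equation \eqref{eq:tw} therefore says that $\nabla_{\En\circ X}df=X\circ\nabla_{\En}df$ for all $X$. Multiplication by $\En$ is invertible off the mirrors. So the condition means that $\nabla_Xdf=X\circ\omega$ for some $1$-form $\omega$ independent of $X$. Taking $X=e$ gives $\omega=d(ef)$.

Now (b) is clear. Assertion (a) holds because $e$ annihilates the structure constants in flat coordinates. Assertion (c) follows from the definition of $\F$.
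\end{proof}

\begin{prop}\label{prop:key}
Theorem \ref{thm:main} (i) holds. Each of the functions $t_{r,N}$, $t_{c,n}$ lies in $\T_\nu\cap S_\infty$, where $\nu$ is its degree.
\end{prop}

\begin{proof}
Let $\lambda$ be $N\Lambda_{r,1}$ or $n\Lambda_c$. Write $\lambda=\nu\lambda_0$, where $\lambda_0$ is $p_r\Lambda_{r,1}$ or $\Lambda_c$. By Proposition \ref{prop:reg}, the coefficients of $\Phi$ restricted to the plane $\CC\lambda_0\times\CC$ are regular at $(\lambda,-\nu)$. Let $f$ be the value of $\Phi$ there. Approaching this point with $\lambda$ fixed shows that $f=P_\lambda^{(-\nu)}$ is $W$-invariant. Approaching it along the line $\CC(\lambda_0,-1)$ shows, by Proposition \ref{prop:family}, that $f$ satisfies \eqref{eq:tw} as a formal series.

It remains to prove convergence. Write $f=\sum u_\mu O_\mu$ with $u_\mu\in\CC[[y]]$, where $\mu$ runs over the finitely many sums of fundamental weights of level $m\nu$. The function $L_{-\nu}O_\mu$ is holomorphic on $Y$, because $\p_\alpha O_\mu$ vanishes where $e^\alpha=1$. So it equals $\sum M_{\mu\mu'}O_{\mu'}$ with a matrix $M$ holomorphic on $|y|<1$. Direct calculation gives
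\begin{equation}\label{eq:zero}
(\lambda,\lambda-2\nu\rho)=0 .
\end{equation}
Hence $L_{-\nu}f=0$, which reads $2\nu(m-h)u'=uM$. As $m\ne h$, this system has a singularity of the first kind at $y=0$. Its formal power series solutions therefore converge on $|y|<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)--(iv)}
By \eqref{eq:jack},
\begin{equation}\label{eq:init}
\bar t_{r,N}=\frac{p_r}N[u^N]\,G_r(u)^{N/p_r},\qquad \bar t_{c,n}=\frac{\sigma_c^n}n .
\end{equation}
In particular, for $j<p_r$, the difference $\bar t_{r,j}-\sigma_{r,j}$ is a polynomial in $\sigma_{r,1},\dots,\sigma_{r,j-1}$ without constant or linear terms.

\smallskip
\emph{Step 1: flatness.}
For $j<p_r$ the function $et_{r,j}$ has negative degree, so it is zero. Thus $t_{r,j}$ is flat by Lemma \ref{lem:T} (b).

By (a) and (b), $et_c$ is flat of degree $0$, so $et_c=A_0+A_1t_{-1}$ with constants $A_0,A_1$. Consider the translation of $Y$ by $2\pi\sqrt{-1}\Lambda_c$. Since $(\Lambda_c,Q)\subset\ZZ$ and $(\Lambda_c,\Lambda_c)=0$, it normalizes $W$ and fixes $t_c$. It preserves $I^*$ and $\En$, so it multiplies $e$ by a constant, by the uniqueness in Theorem \ref{thm:frob}. Hence it multiplies $et_c$ by a constant. It also shifts $t_{-1}$ by a non-zero constant, which forces $A_1=0$. So $t_c$ is flat.

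By \eqref{eq:init}, the $l+1$ functions $t_{r,j},t_c$ of positive degree are linearly independent. Together with $t_{-1}$ they form a flat generator system. From now on $e=\p/\p t_c$.

\smallskip
\emph{Step 2: the action of $e$ on initial terms.}
Write a homogeneous $f\in S_\infty$ as a combination of monomials in $t_{r,j},t_c$ with coefficients in $F(\HH)$. The initial terms of these monomials are linearly independent. So we can choose finitely many Fourier modes $e^\mu$, $\mu\in\CC\Lambda_c\oplus V_0$, such that the square matrix of the corresponding coefficients of the monomials is invertible at $y=0$. By Cramer's rule, the coefficients of $f$ are holomorphic functions of $y$ at $y=0$. It follows that
\begin{equation}\label{eq:ebar}
eS_\infty\subset S_\infty,\qquad \overline{ef}=\p\bar f/\p\sigma_c ,
\end{equation}
where the $\sigma_{r,j}$ are kept fixed.

\smallskip
\emph{Step 3: the metric.}
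The entries involving $t_{-1}$ or $t_c$ follow from $J^*(dt_{-1})=e$ and from the degrees. By \eqref{eq:J} and \eqref{eq:ebar}, the others are the derivatives of $-(d\bar t_{r,j},d\bar t_{r',j'})$ with respect to $\sigma_c$. We have
\[
(d\log X_{r,i},d\log X_{r',i'})=\delta_{rr'}\kappa_r(\delta_{ii'}-1/p_r).
\]
So we may assume that $r=r'$ and $j+j'=p_r$.

By homogeneity, the coefficient of $\sigma_c$ can then be computed on the locus $\sigma_{r,1}=\dots=\sigma_{r,p_r-1}=0$. On this locus $X_{r,i}^{p_r}=(-1)^{p_r-1}\sigma_c$, and for $0<j<p_r$
\[
\sum_iX_{r,i}^j=0,\qquad d\bar t_{r,j}=d\sigma_{r,j}=(-1)^{j-1}\sum_iX_{r,i}^j\,d\log X_{r,i}.
\]
Hence $-(d\bar t_{r,j},d\bar t_{r,p_r-j})=p_r\kappa_r\sigma_c$ there. This proves (ii).

\smallskip
\emph{Step 4: the deformed flat coordinates.}
We claim that $f\in\T_\nu\cap S_\infty$ and $\bar f=0$ imply $f=0$. This is trivial for $\nu<0$. In general $ef=0$ by \eqref{eq:ebar} and induction. So $f$ is flat, and since $t_{-1}\notin S_\infty$ it is a linear combination of $1$, the $t_{r,j}$ and $t_c$. Their initial terms are independent, which proves the claim.

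From the claim, \eqref{eq:init} and \eqref{eq:ebar} we obtain
\begin{equation}\label{eq:lower}
e\,t_{r,N+p_r}=\frac N{p_r}\,t_{r,N},\qquad e\,t_{c,n+1}=n\,t_{c,n}.
\end{equation}
Together with Lemma \ref{lem:T}, this proves (iv).

\smallskip
\emph{Step 5: the potential.}
The function $e\F$ has degree $1$ and Hessian $J$. After adding a multiple of $t_c^2$ to $\F$, we therefore have
\[
e\F=t_{-1}t_c+\frac12\sum_{r,j}\frac{t_{r,j}\,t_{r,p_r-j}}{p_r\kappa_r}.
\]
By this formula and \eqref{eq:lower}, $e$ annihilates the differences
\[
\frac{\p\F}{\p t_{r,p_r-j}}-\frac{t_{r,p_r+j}}{j\kappa_r},\qquad \frac{\p\F}{\p t_{-1}}-t_{c,2}.
\]
They are flat by Lemma \ref{lem:T} (b), (c). Their degrees exceed $1$, so they vanish. Substituting these derivatives into $2\F=\En\F$ gives (iii). \qed

\section{Harish-Chandra series as twisted periods}

\subsection{The expansion of the product}
For $\alpha\in V$, let $\alpha^3$ denote the trilinear form $(\alpha,x)(\alpha,x')(\alpha,x'')$.

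\begin{prop}\label{prop:star}
There are a series $\psi\in q\CC[[q]]$ and a constant commutative associative product $\cdot$ on $V$, with unit $\delta/m$, such that
\begin{equation}\label{eq:star}
x\star x'=x\cdot x'+\sum_{\alpha\in\Delta_+}\frac{(\alpha,x)(\alpha,x')}{e^\alpha-1}\,\alpha^\vee+\psi\,(\delta,x)(\delta,x')\,\delta .
\end{equation}
The form $B_0=(x\cdot x',x'')$ is symmetric, and
\begin{equation}\label{eq:B0}
B_0-s_iB_0=2\alpha_i^3/(\alpha_i,\alpha_i)\qquad(0\le i\le l).
\end{equation}
\end{prop}

\begin{proof}
The tensor $B=(x\star x',x'')$ is invariant under $W$ and under the flow of $E$. We first find its poles.

Let $\mathcal J$ be the Jacobian of a flat generator system. By \eqref{eq:hess}, $\p_x\log\mathcal J=\tr((x\star)\R)$. With respect to $J^*$, the operator $x\star$ is self-adjoint and the adjoint of $\R$ is $1-\R$. Hence
\begin{equation}\label{eq:trace}
\tr(x\star)=2\p_x\log\mathcal J .
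\end{equation}
By \eqref{eq:hess}, each $x\star dv_i$ is holomorphic on $Y$; for $i=-1$ it equals $-x$.

Near a general point of a mirror of $\alpha$, take affine coordinates $z,z_1,\dots,z_{l+1}$ such that $z$ vanishes on the mirror, $dz=\alpha$ and $(dz_j,\alpha)=0$. By Theorem \ref{thm:chev}, $z^2$ and the $z_j$ are holomorphic functions of the $v_i$. So $z\,x\star dz$ and $x\star dz_j$ are holomorphic. As $B$ is symmetric, its polar part is a multiple of $\alpha^3/z$. By \eqref{eq:trace}, the multiple is $2/(\alpha,\alpha)$. Therefore
\[
H=B-\sum_{\alpha\in\Delta_+}\frac{2}{(\alpha,\alpha)}\,\frac{\alpha^3}{e^\alpha-1}
\]
is holomorphic on $Y$. The series converges locally uniformly off the mirrors because $|q|<1$.

The tensor $H$ is invariant under $E$ and under the translations by $2\pi\sqrt{-1}\alpha_i^\vee$. It satisfies $H-s_iH=2\alpha_i^3/(\alpha_i,\alpha_i)$. More generally, $H-wH$ is the sum of $2\alpha^3/(\alpha,\alpha)$ over $\Delta_+\cap(-w\Delta_+)$ for $w\in\Waf$. If $w$ is the translation by a lattice vector $\gamma$, then this sum and the matrix of $w$ on $V$ grow at most polynomially in $\gamma$.

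Fix $\tau$ and divide by the flow of $E$. We obtain a space $\CC^l$ on which the two kinds of translations form a lattice of rank $2l$. On this space $H$ has polynomial growth, so it is a polynomial. It is periodic in $l$ independent directions, so it is constant. Thus $H$ depends only on $\tau$.

The form $H(\tau)-H(\tau_0)$ is $\Waf$-invariant. By \eqref{eq:hess} it vanishes when one argument is $\delta$, so it defines a cubic polynomial on $V/\CC\delta$. Invariance under the translations of $\Waf$ shows that this polynomial depends only on the level. Hence the form is a multiple of $\delta^3$. This gives \eqref{eq:star} and \eqref{eq:B0} with some $\psi\in F(\HH)$.

Take $x$ of level $1$ and a simple root $\alpha$. Let $\star_0$ be the product \eqref{eq:star} without the last term. The associativity of $\star$ gives
\[
m\psi\,(\alpha-(x,\alpha)\delta)=x\star_0(x\star_0\alpha)-(x\star_0x)\star_0\alpha .
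\]
The right side is a convergent power series in the variables $e^{-\alpha_i}$. So $\psi$ is a power series in $q$, and we absorb its constant term into $B_0$. Letting all $e^{-\alpha_i}$ tend to $0$ shows that $\cdot$ is associative.
\end{proof}

\subsection{Eigenvectors of the constant term}

\begin{prop}\label{prop:eigen}
If $\lambda=\Lambda_c$ or $\lambda=p_r\Lambda_{r,1}$, then
\begin{equation}\label{eq:eigen}
x\cdot\lambda=(x,\lambda)\lambda\qquad(x\in V).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:B0}, $B_0(\alpha_i,x,x')=0$ for $x,x'\perp\alpha_i$, and $B_0(\alpha_i,\alpha_i,\alpha_i)=(\alpha_i,\alpha_i)^2$. Hence there is $\mu_i\in V$ with
\begin{equation}\label{eq:mu}
\alpha_i\cdot x=(\alpha_i,x)\mu_i+(\mu_i,x)\alpha_i,\qquad(\mu_i,\alpha_i^\vee)=1 .
\end{equation}
Commutativity gives
\begin{equation}\label{eq:comm}
(\alpha_i,\alpha_j)(\mu_i-\mu_j)=(\mu_j,\alpha_i)\alpha_j-(\mu_i,\alpha_j)\alpha_i .
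\end{equation}
So $(\mu_i,\alpha_j)=0$ if $i\ne j$ are not adjacent.

Let $j$ be a neighbour of $c$, lying on the $r$-th leg, and put $b_j=(\mu_c,\alpha_j)$. Take $i=c$ in \eqref{eq:comm} and recall that $(\alpha_c,\alpha_j)=-\kappa_c$. Pairing with $\alpha_{j'}$, for another neighbour $j'$, gives $b_j+b_{j'}=0$. Pairing with $\alpha_c$ gives $2(\mu_j,\alpha_c)=\kappa_c-2b_j$. Pairing with $\alpha_j$ then gives $(\kappa_c-\kappa_r)b_j=0$. Since $c$ has three neighbours or a shorter one, all $b_j$ vanish.

Thus $\mu_c\in\Lambda_c+\CC\delta$. By \eqref{eq:comm}, $\mu_j-\mu_c\in\CC\alpha_j$ for the neighbours $j$, and then $\mu_i-\mu_c\in V_0$ for all $i$. Hence
\[
\alpha_i\cdot\mu_c=(\alpha_i,\mu_c)\mu_c+(\mu_c,\mu_c)\alpha_i
\]
for all $i$. Comparing with $\delta\cdot\mu_c=m\mu_c$ gives $(\mu_c,\mu_c)=0$. So $\mu_c=\Lambda_c$, and \eqref{eq:eigen} holds for $\lambda=\Lambda_c$ and $x=\alpha_i$.

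It follows that $\Lambda_c\cdot\Lambda_c$ is orthogonal to all $\alpha_i$, so it is a multiple of the unit $\delta/m$. By associativity it annihilates $\alpha_j$ for $j\ne c$, so it is zero. This proves \eqref{eq:eigen} for $\Lambda_c$.

Now fix a leg and drop $r$ from the notation. Put $\lambda_p=\Lambda_c$ and $\lambda_i=\lambda_{i+1}+(p-i)\alpha_i$. Then $\lambda_1=p\Lambda_{r,1}$. Suppose that $\lambda_{i+1}$ satisfies \eqref{eq:eigen}. We have $(\lambda_{i+1},\alpha_i^\vee)=1-(p-i)$. We claim that $\mu_i\in\lambda_{i+1}+\CC\alpha_i$. For $i=p-1$ this was shown above. For $i<p-1$ it follows from \eqref{eq:mu} with $x=\lambda_{i+1}$, because $(\lambda_{i+1},\alpha_i)\ne0$. The normalization in \eqref{eq:mu} now gives $\mu_i=\lambda_{i+1}+\frac{p-i}2\alpha_i$. Therefore
\[
x\cdot\lambda_i=(x,\lambda_{i+1})\lambda_{i+1}+(p-i)\bigl((\alpha_i,x)\mu_i+(\mu_i,x)\alpha_i\bigr)=(x,\lambda_i)\lambda_i .
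\]
Descending induction on $i$ completes the proof.
\end{proof}

\begin{prop}\label{prop:family}
Let $\lambda=\Lambda_c$ or $p_r\Lambda_{r,1}$. The coefficients of $\Phi(\nu\lambda,-\nu)$ are well-defined rational functions of $\nu$. This series satisfies \eqref{eq:tw}, with $\star$ expanded in the variables $e^{-\alpha_i}$.
\end{prop}

\begin{proof}
For $\beta\in Q_+\setminus\{0\}$, the polynomial $D_\beta=2\nu(\lambda-\rho,\beta)-(\beta,\beta)$ is non-zero. Indeed $(\beta,\beta)>0$ unless $\beta\in\ZZ\delta$, and $(\lambda-\rho,\delta)=m-h\ne0$. This gives the first assertion. For the second we may exclude countably many values of $\nu$.

By \eqref{eq:star}, $\p_x(x'\star)=\p_{x'}(x\star)$. So the operators $N_x=\p_x-\nu\,x\star$ commute. They act on $V$-valued series $\sum_{\beta\in Q_+}\omega_\beta e^{\nu\lambda-\beta}$. The operator $N_\rho$ is triangular, with diagonal blocks $\nu(\rho,\lambda)-(\rho,\beta)-\nu\,\rho\,\cdot$. For $\beta\neq0$ such a block is invertible at $\nu=0$, hence for all but finitely many $\nu$.

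By Proposition \ref{prop:eigen}, there is therefore a unique series $\omega$ with $\omega_0=\lambda$ and $N_\rho\omega=0$. For any $x$, the series $N_x\omega$ is killed by $N_\rho$. Its leading coefficient is zero by \eqref{eq:eigen}, so $N_x\omega=0$.

Put $f=(\omega,\delta)/m=e^{\nu\lambda}+\cdots$. Then $\p_xf=\nu(x\star\omega,\delta)/m=\nu(x,\omega)$. So $df=\nu\omega$, and $f$ satisfies \eqref{eq:tw}. Taking the trace gives
\[
\Box f=\nu\tr(df\star)=\nu\p_\theta f+2\nu\sum_{\alpha\in\Delta_+}\frac{\p_\alpha f}{e^\alpha-1},
\]
where $\theta$ is defined by $(\theta,x)=\tr(x\,\cdot)$. By \eqref{eq:B0}, $\theta-s_i\theta=2\alpha_i$, so $\theta\in2\rho+\CC\delta$. Since $\p_\delta$ acts on $f$ by a scalar, $f$ is an eigenfunction of $L_{-\nu}$. Hence $f=\Phi(\nu\lambda,-\nu)$.
\end{proof}

\section{Poles of the Harish-Chandra series}

In this section we use the variables $\xi=\lambda+k\rho$ and $k$, and write $\Phi_\xi$ for $\Phi(\lambda,k)$. For $\gamma\in Q\setminus\{0\}$, let $H_\gamma$ be the hyperplane $D_\gamma=2(\xi,\gamma)-(\gamma,\gamma)=0$. If $\gamma\notin\ZZ\delta$, then $H_\gamma$ determines $\gamma$. By \eqref{eq:rec}, $\Gamma_\beta\prod_{0<\gamma\le\beta}D_\gamma$ is a polynomial in $(\xi,k)$.

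\begin{lem}\label{lem:poles}
The functions $\Gamma_\beta$ have poles only along $H_\delta$ and along the hyperplanes $H_{n\alpha}=\{(\xi,\alpha^\vee)=n\}$ with $\alpha\in\Delta_+$ and $n\ge1$. The latter poles are simple.
\end{lem}

\begin{proof}
Simplicity follows from the preceding remarks. The residue along $H_\gamma$ is polynomial in $k$, so it suffices to treat $k=-b$ with $b$ a positive integer. Fix $i$. Take $\xi$ outside all the $H_\gamma$ and with $(\xi,\alpha_i^\vee)\notin\ZZ$.

Consider finite sums of $e^\mu$, with $\mu$ in a single string $\mu_0+\ZZ\alpha_i$. Call such a sum \emph{quasi-invariant} if its derivatives along $\p_{\alpha_i}$ of orders $1,3,\dots,2b-1$ vanish on $\alpha_i=0$. Write $L_k=L'+L''$, where
\[
L'=\Box+2k\p_{\rho-\alpha_i/2}+k\coth(\alpha_i/2)\p_{\alpha_i},\qquad
L''=2k\sum_{\alpha\in\Delta_+\setminus\{\alpha_i\}}\sum_{j\ge1}e^{-j\alpha}\p_\alpha .
\]
Group the terms of $L''$ by the class of $j\alpha$ modulo $\ZZ\alpha_i$. Each group is a finite sum and is an $s_i$-invariant holomorphic vector field. So it preserves quasi-invariance.

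The operator $L'$ also preserves quasi-invariance, because it commutes with $s_i$ and $\p_z^2-\frac{2b}z\p_z$ kills $z^{2b+1}$. If $f$ is quasi-invariant, then $e^{\alpha_i}-1$ divides $\p_{\alpha_i}f$. Hence $L'$ preserves the finite-dimensional space of quasi-invariants supported in a given interval of a string. It multiplies a highest term $e^\mu$ by $(\mu,\mu+2k\rho)$. So $L'-(\lambda,\lambda+2k\rho)$ is bijective on this space if the string lies in $\lambda+Q$ and does not contain $\lambda$.

The quasi-invariants supported on $\lambda,\lambda-\alpha_i,\dots,\lambda-b\alpha_i$ are the solutions of a Vandermonde system. They form a line, spanned by a sum whose coefficients are all non-zero. This sum is an eigenvector of $L'$ with eigenvalue $(\lambda,\lambda+2k\rho)$. Starting from it and solving the eigenvalue equation string by string, we find that every string of $\Phi_\xi$ is finite and quasi-invariant. We may therefore apply $s_i$ to $\Phi_\xi$. The uniqueness in this construction gives
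\[
s_i\Phi_\xi=\Gamma_{b\alpha_i}(\xi)\,\Phi_{s_i\xi},
\]
and $\Gamma_{b\alpha_i}$ depends only on $(\xi,\alpha_i)$.

Suppose that a pole occurs along $H_\gamma$, with $\gamma\in Q_+\setminus\ZZ\delta$. Since $(\gamma,\gamma)>0$, there is $i$ with $(\gamma,\alpha_i)>0$. If $\gamma\notin\ZZ\alpha_i$, the last identity shows that a pole also occurs along $H_{s_i\gamma}$. Then $s_i\gamma$ lies in $Q_+$ and has smaller height. By induction, $\gamma$ is conjugate to a multiple of a simple root.
\end{proof}

\begin{prop}\label{prop:reg}
Each $\Gamma_\beta$ is regular at $(\lambda,k)=(n\Lambda_c,-n)$ for $n\ge1$. If $N\ge1$ and $p_r\nmid N$, then the restriction of $\Gamma_\beta$ to the plane $\Pi=\{(s\Lambda_{r,1},k)\}$ is regular at $(s,k)=(N,-N/p_r)$.
\end{prop}

\begin{proof}
We have $(\Lambda_c-\rho,\alpha)\le0$ for all $\alpha\in\Delta_+$, and $(\Lambda_c-\rho,\delta)\ne0$. So the first assertion follows from Lemma \ref{lem:poles}.

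For the second, note that no $D_\gamma$ with $\gamma\in Q_+\setminus\{0\}$ vanishes identically on $\Pi$. Put $\nu=N/p_r$. At the given point,
\[
\xi=\nu(p_r\Lambda_{r,1}-\rho)=\nu\,s_{\alpha_{r,1}}\cdots s_{\alpha_{r,p_r-1}}(\Lambda_c-\rho).
\]
So $(\xi,\delta)\neq0$, and a positive root $\gamma$ with $(\xi,\gamma)>0$ belongs to the $r$-th leg. Such a root must be $\gamma=\epsilon_{r,1}-\epsilon_{r,i+1}$ for some $i$, and $(\xi,\gamma^\vee)=N-i\nu$. Hence the only possible polar hyperplanes through the point are the $H_{n\gamma}$ with $n=N-i\nu\in\ZZ_{>0}$. Here $i\ge2$, because $\nu\notin\ZZ$. These hyperplanes cut $\Pi$ in the distinct lines $s+ik=n$. It suffices to show that $\Gamma_\beta|_\Pi$ has no pole along such a line $\ell$.

The residue $(D_{n\gamma}\Phi_\xi)|_{H_{n\gamma}}$ is an eigenfunction of $L_k$ without the term $e^\lambda$. At a general point of $H_{n\gamma}$ the other $D_\beta$ with $\beta\ne0$ do not vanish, and $\xi-n\gamma=s_\gamma\xi$. So by \eqref{eq:rec},
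\begin{equation}\label{eq:res}
(D_{n\gamma}\Phi_\xi)|_{H_{n\gamma}}=(D_{n\gamma}\Gamma_{n\gamma})|_{H_{n\gamma}}\;\Phi_{s_\gamma\xi}.
\end{equation}

Each coefficient of $\Phi_{s_\gamma\xi}$ is regular at a general point of $\ell$. Otherwise, by Lemma \ref{lem:poles}, there would be $\alpha\in\Delta_+$ such that $(\xi,s_\gamma\alpha^\vee)$ is a constant positive integer on $\ell$. Evaluating at $(s,k)=(n,0)$ shows that $s_\gamma\alpha$ is positive. The list of hyperplanes above then forces $s_\gamma\alpha=\gamma$. This gives $\alpha=-\gamma$, a contradiction.

On the other hand, \eqref{eq:jack} gives
\[
\Gamma_{n\gamma}|_\Pi=\binom{-k}{n}\prod_{j=0}^{n-1}\frac{s-j}{j+1-s-k},
\]
first for integers $s\ge n$ and hence identically. Since $i\ge2$, this has no pole along $\ell$. So the right side of \eqref{eq:res} vanishes on $\ell$. Thus $D_{n\gamma}\Gamma_\beta$ is regular and zero at a general point of $\ell$, as required.
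\end{proof}

\section{Expansion in characters}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Let $A=\phi\,e^\rho\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})$ be the normalized Weyl--Kac denominator. Put $\tilde L_kg=\Box g+2k(d\log A,dg)$. For $g$ of level $n$ and $u\in F(\HH)$ we have
\[
\tilde L_kg=L_kg-2kn\frac{\phi'}\phi g,\qquad L_k(ug)=uL_kg-2(n+kh)u'g .
\]
Hence $L_k(\phi^sg)=\phi^s\tilde L_kg$ for $s=kn/(n+kh)$. For $k=-\nu$ we have $n+kh=-nl/2$ and $s=2\nu/l$.

The Weyl--Kac formula gives $\Box A=0$ and $\Box(A\chi_\mu)=0$. Also $\Box\Theta_\mu=0$. It follows that $\tilde L_kg=(1-k)\Box g+kA^{-1}\Box(Ag)$. For a row vector $u$ with entries in $F(\HH)$ we obtain
\begin{align*}
\tilde L_k(u\chi)&=-2(1-k)n\,(uC)'\Theta-2k(n+h)\,u'\chi\\
&=-2\bigl((n+kh)u'+(1-k)n\,uC'C^{-1}\bigr)\chi .
\end{align*}
So \eqref{eq:ode} is equivalent to $L_{-\nu}(\phi^{2\nu/l}u\chi)=0$. By \eqref{eq:zero}, $P_\lambda^{(-\nu)}$ is a solution.

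Suppose that there are two different solutions of the stated form. Take a maximal weight $\lambda-\beta$ occurring in their difference. It is dominant, $\beta\ne0$, and $D_\beta=0$. This contradicts Lemma \ref{lem:nonres}, and (i) follows.

In the situation of (ii), $C$ is the scalar matrix $\eta^{-l}$ \cite{KP}, and $\phi=\eta^l$. So $u$ is $\eta^{-2(1+\nu)}$ times a constant vector, and $P^{(-\nu)}_\lambda$ is a constant linear combination of the $\eta^{-2}\chi_\mu$. The dominant weights of level one are distinct modulo $Q+\CC\delta$, so only $\mu=\lambda$ occurs. The leading coefficients of both functions are $1$.
\end{proof}

\appendix
\section{A lemma on the denominators}

The following lemma also shows that the Fourier coefficients of the flat generators can be computed without taking a limit. One applies \eqref{eq:rec} with $k=-\nu$ at the dominant weights and extends by $\Waf$-invariance.

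\begin{lem}\label{lem:nonres}
Let $\lambda$ and $\nu$ be as in Theorem \ref{thm:char}, and let $k=-\nu$. If $\beta\in Q_+\setminus\{0\}$ and $\lambda-\beta$ is dominant, then $D_\beta\ne0$.
\end{lem}

\begin{proof}
Let $b$ be the coefficient of $\alpha_c$ in $\beta$. Write $\lambda-\beta=\nu\Lambda_c+\mu-(b/a_c)\delta$ with $\mu\in V_0$. Let $\pi^r$ be the partition with $(\mu,\alpha_{r,i}^\vee)$ columns of length $i$, for $1\le i<p_r$. Dominance at the vertex $c$ means that $\sum_r|\pi^r|/p_r\le\nu$, and $\nu\le1$. By \eqref{eq:zero},
\begin{equation}\label{eq:D}
D_\beta/\nu=K-l\kappa_cb,\qquad K=2(\mu,\rho_0)-(\mu,\mu)/\nu .
\end{equation}
Here
\[
2(\mu,\rho_0)=\sum_{r,i}\kappa_r\pi^r_i(p_r+1-2i),\qquad
(\mu,\mu)=\sum_r\kappa_r\Bigl(\sum_i(\pi^r_i)^2-\frac{|\pi^r|^2}{p_r}\Bigr).
\]

Suppose that $b=0$. Then $\lambda=j\Lambda_{r,1}$, the partition $\pi^r$ has size $j$ and differs from $(j)$, and the other partitions are empty. The formulas give $D_\beta=2\kappa_r\sum_{i<i'}(\pi^r_i-\nu)\pi^r_{i'}$. This is positive because $\nu<1$.

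Suppose that $b\ge1$. Using $\nu\le1$ and $|\pi^r|\le p_r$, we get
\[
K\le\sum_r\kappa_r\sum_{(i,j)\in\pi^r}(p_r+3-2i-2j),
\]
where $(i,j)$ runs over the boxes of the Young diagram. For $p_r=2,3,4,6$ the inner sum is at most $1,2,5,14$ respectively. For the seven types which are not simply laced, the table in Section \ref{sec:diag} now gives $K<l\kappa_c$. So $D_\beta<0$.

In the simply laced types, $b=1$ is impossible. It would give $|\pi^r|\equiv-1\pmod{p_r}$ on all legs but at most one, and then $\sum_r|\pi^r|/p_r>1$. So it suffices to show that $K<2l$. For $D_4^{(1)}$, $E_6^{(1)}$ and $E_7^{(1)}$ the bounds on $K$ are $4$, $6$ and $11$. For $E_8^{(1)}$, consider the partition on the leg with $p_r=6$. If it has at least five boxes, the others are empty and $K\le14$. Otherwise $K\le12+2+1=15$. Hence $D_\beta<0$ by \eqref{eq:D}.
\end{proof}

\end{document}
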